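\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Bidder}{\textnormal{\textsc{Bidder}}}
\newcommand{\Adversary}{\textnormal{\textsc{Adversary}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RT}{\mathrm{RT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Factor-2 Random-Turn Bound for Every Poorman Bidding Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a poorman bidding game, the right to make each move is sold in a first-price auction and the winning bid is burned. If the bid is instead paid to the opponent, the budget needed to reach a target is determined by a game in which a coin chooses the mover. The problem is to find the corresponding link for burned bids, where it was known for mean-payoff objectives but not for reachability.

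We establish the link for every Borel objective. If a player wins with probability $\mu$ when she receives each move with probability $p$, then her threshold budget ratio lies between $1-\mu$ and $1/\mu$ times the odds $p/(1-p)$. It is therefore within a factor $2$ of the critical odds, and $2$ is optimal. The factor disappears under a sharp threshold or a zero--one law.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\subsection{The game and the headline result}

When several parties share control of a sequence of decisions, someone must be chosen to make each one. A lottery is one solution. Another is to hand out budgets and auction the decisions one at a time. \citet{LazarusEtAl1999} studied two versions of such an auction for two players who move a token along a directed graph. In a \emph{Richman} game the winning bid is paid to the opponent. In a \emph{poorman} game it is burned.

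For Richman games the two solutions are equivalent. The share of the money that a player needs in order to force the token to her target is her probability of losing when a fair coin chooses the mover. Poorman reachability games also have threshold budgets, but these solve a nonlinear system, can be irrational, and do not obey this formula. \citet{AvniHenzingerIbsenJensen2018} discovered that an equivalence with a \emph{biased} coin does hold for mean-payoff poorman games on strongly connected graphs. The absence of such a connection for reachability has been noted repeatedly; see the survey of \citet{AvniHenzinger2020}. This leaves the question of what random turns can say about a general poorman game.

We answer this question with an optimal constant. Call the players \Bidder{} and \Adversary{}, and let their budgets be $B$ and $A$. Let $\theta$ be the infimum of the ratios $B/A$ with which \Bidder{} can force a win. Let $\mu_p$ be her winning probability under optimal play when there is no money and each move is hers with probability $p$. We prove
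\begin{equation}\label{eq:intro-main}
(1-\mu_p)\,\frac{p}{1-p}\;\le\;\theta\;\le\;\frac1{\mu_p}\,\frac{p}{1-p}
\qquad\text{for every }p\in(0,1).
\end{equation}
The graph may be infinite, and the objective may be any Borel set of plays. If $p_c$ is the bias at which $\mu_p$ reaches $1/2$, then
\[
\frac12\cdot\frac{p_c}{1-p_c}\;\le\;\theta\;\le\;2\cdot\frac{p_c}{1-p_c}.
\]
Neither constant can be improved, even for finite games.

\subsection{The random-turn benchmark}

Inequality \eqref{eq:intro-main} has a quantitative companion that also allows chance moves. Suppose that the play inflicts a nonnegative loss on \Bidder{}, and let $f_p$ be her optimal expected loss under a coin of bias $p$. If her budget share $\alpha=B/(A+B)$ exceeds $p$, she can hold her expected loss in the auction to
\begin{equation}\label{eq:intro-loss}
\frac{\alpha(1-p)}{\alpha-p}\,f_p.
\end{equation}
At $p=(1-\varepsilon)\alpha$ the multiplier is less than $1/\varepsilon$. It does not depend on the length of the game, the size of the graph, or the number of opponents.

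Now suppose that there are no chance moves and that the loss is the indicator of defeat. Any bound below $1$ then means that she never loses. Thus a goal that she reaches with probability $1-\varepsilon$ under the coin of bias $(1-\varepsilon)\alpha$ is reached with certainty in the auction.

\subsection{The tangent calculation: why burning should imitate a biased coin}\label{subsec:heuristic}

The starting point is the method by which \citet{Csoka2026} analyzes the repeated virtual first-price auction. He takes the value of a random allocation rule as a candidate continuation value, reads the bids off the first-order, or tangent, version of the budget dynamics, and propagates the result as a barrier against a single aggregated opponent.

Here is the tangent calculation for a general game. Put $r=p/(1-p)$ and $z=rA/B$, so that $z=1$ when \Bidder{}'s share equals $p$. Suppose that she bids a fraction $b$ of her budget. If she wins, $z$ becomes $z/(1-b)$. If she loses, it becomes at most $z-rb$. Near $z=1$ and for small $b$, the two changes are approximately
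\[
+b\qquad\text{and}\qquad -rb.
\]
They have mean zero under the coin of bias $p$. The changes in the random-turn value also have mean zero under this coin. Hence one bid, proportional to what is at stake in the move, can offset the change in value on both branches.

In the repeated auction the value is evaluated at the current share, and the Taylor remainders are manageable because the individual bids are small. Neither feature is available in general. A single move may decide the game, and the random-turn value may depend very steeply on $p$. We therefore freeze $p$ below the current share. The exact identity
\[
(z+b)(1-b)=z+b(1-z-b)
\]
shows that the linearization errs in \Bidder{}'s favor whenever $z+b\le1$. If she keeps her slack $1-z$ proportional to her current expected loss, this condition says only that the loss is nonnegative. No remainder is left to estimate.

\subsection{Why the general bound is useful}

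First, it explains the known mean-payoff equivalence. When $\mu_p$ takes only the values $0$ and $1$, the two sides of \eqref{eq:intro-main} meet. We obtain an exact equivalence for every prefix-independent Borel objective on a finite strongly connected graph.

Second, it turns threshold theorems for random structures into theorems about auctions. Suppose that the edges of $K_n$ are claimed one at a time by the highest bidder. The budget ratio needed to build a Hamilton cycle is $(1+o(1))\ln n/n$, and the ratio needed to build a triangle is $\Theta(1/n)$. For every increasing property, the bidding threshold has the order of the critical odds of a random subset.

Third, it gives two-sided bounds on the security level of an arbitrary monotone valuation in the bidding game used for fair allocation. For submodular valuations with small items, the best guaranteed fraction of the anyprice share tends to exactly $1-1/e$.

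Finally, it gives certificates. For finite reachability games, the upper bound of \citet{AvniHenzingerIbsenJensen2018} on the complexity of poorman thresholds is PSPACE. For rational $p$, deciding whether $\mu_p\ge1/2$ is a simple stochastic game problem and lies in $\mathrm{NP}\cap\mathrm{coNP}$ \citep{Condon1992}. By \eqref{eq:intro-main}, this test distinguishes $\theta<r/2$ from $\theta>2r$.

\subsection{Relation to prior work}

The method comes from \citet{Csoka2026}: the aggregation of opponents, the tangent bids, and the propagation of a budget-dependent barrier are taken from that paper. The new step is the barrier $f/(1-z)$ at a frozen bias, whose one-step inequality holds without error for arbitrary stakes. Our games have public information, so our theorem does not contain his private-value guarantee.

The closest results are the mean-payoff equivalences for poorman, taxman, and all-pay bidding \citep{AvniHenzingerIbsenJensen2018,AvniHenzingerZikelic2021,AvniJeckerZikelic2021}. Their strategies also bid in proportion to the stake of a move in a biased random-turn game. Those results concern long-run averages, in which a bounded initial loss is harmless. To our knowledge, no comparison of the form \eqref{eq:intro-main} was known for reachability or for finite games.

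\citet{PeresEtAl2007} showed that a random-turn selection game has the same value as a random subset, and that both players should claim a most influential element. We use their observation in Lemma~\ref{lem:selection}. Conditional expectations as potentials in such games go back to \citet{ErdosSelfridge1973}. For Maker--Breaker games with a fixed turn order, agreement with random thresholds is known as the probabilistic intuition. It holds for connectivity and Hamiltonicity \citep{GebauerSzabo2009,Krivelevich2011} and fails for triangles \citep{BednarskaLuczak2000}. Under poorman bidding it always holds.

The allocation game was introduced by \citet{BabaioffEzraFeige2021}. We use the version with one item per round, in which \citet{BenUziahuFeige2023} guarantee a submodular agent one third of her anyprice share, without any restriction on item values. Quantiles of a random bundle were proposed as fairness benchmarks by \citet{BabichenkoEtAl2024}, and \citet{JainMizgerdRavichandran2026} proved that a thinned version is always feasible. Corollary~\ref{cor:allocation} bounds an agent's security level in the auction from both sides by quantiles of this kind.

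\section{Model, benchmark, and main theorem}\label{sec:model}

\subsection{Arenas and poorman bidding}

An \emph{arena} is a rooted tree in which every node $h$ has a finite nonempty set $C(h)$ of children. A token starts at the root $h_0$ and moves to a child in each step. A \emph{play} is an infinite branch $(h_0,h_1,\ldots)$. A game on a directed graph is represented by its tree of histories, and a finite game is padded with nodes that have one child.

There are four kinds of nodes. At a \emph{\Bidder{} node} or an \emph{\Adversary{} node}, the named player chooses the child for free. At a \emph{chance node}, the child is drawn from a given distribution with full support. At an \emph{auction node}, the players simultaneously submit nonnegative bids that do not exceed their budgets. The higher bidder chooses the child, and that player's bid is subtracted from that player's budget. The classical model has auction nodes only.

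All moves and payments are public, and leftover money is worthless. When we say that a player \emph{guarantees} or \emph{forces} something, we mean against every opposing strategy and under every tie-breaking rule.

\subsection{The random-turn game and its value}

\begin{definition}[Random-turn game]\label{def:rt}
Let $p\in(0,1)$ and $r=r(p)=p/(1-p)$. The game $\RT(p)$ is played in the same arena without budgets. At every auction node an independent public coin gives the move to \Bidder{} with probability $p$ and to \Adversary{} otherwise. For a Borel set $W$ of plays, $\mu_p=\mu_p(W)$ is the value of $\RT(p)$ when \Bidder{} maximizes the probability of $W$.
\end{definition}

This value exists because finitely branching zero-sum stochastic games with bounded Borel payoffs are determined \citep{Martin1998}.

A \emph{monotone loss} is a function $L=\lim_t\ell(h_t)$ of the play, where $\ell$ is a bounded nonnegative function on nodes that never decreases along a branch. Examples are any nonnegative loss in a finite game and the indicator of ever visiting a given set of nodes.

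\begin{lemma}[Random-turn recursion]\label{lem:recursion}
Let $L$ be a monotone loss, which \Bidder{} minimizes. There is a function $f_p\ge\ell$ on the nodes such that
\begin{equation}\label{eq:recursion}
f_p(h)=
\begin{cases}
p\min_{C(h)}f_p+(1-p)\max_{C(h)}f_p&\text{at auction nodes},\\
\min_{C(h)}f_p&\text{at \Bidder{} nodes},\\
\max_{C(h)}f_p&\text{at \Adversary{} nodes},\\
\E[f_p(h')\mid h]&\text{at chance nodes},
\end{cases}
\end{equation}
where $h'$ denotes the random child. The number $f_p(h_0)$ is the value of $\RT(p)$ with loss $L$.
\end{lemma}

\begin{proof}
Set $f^N=\ell$ at depth $N$ and extend $f^N$ to smaller depths by \eqref{eq:recursion}. Since $\ell$ is nondecreasing along branches, backward induction gives $\ell\le f^N\le f^{N+1}$ at depths up to $N$. The bounded limit $f_p$ satisfies \eqref{eq:recursion} because each $C(h)$ is finite.

\Adversary{} can secure expected loss at least $f^N(h_0)$ for every $N$. If \Bidder{} always chooses a child minimizing $f_p$, then $f_p(h_t)$ is a supermartingale dominating $\ell(h_t)$, so $\E[L]\le f_p(h_0)$.
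\end{proof}

\subsection{Threshold ratio and critical odds}

\begin{definition}[Threshold ratio]\label{def:threshold}
Let the arena have no chance nodes, and let $W$ be a Borel set of plays. The \emph{threshold ratio} is
\[
\theta=\inf\{B/A:\ A,B>0\text{ and \Bidder{} can force }W\},
\]
with $\theta=\infty$ if the set is empty. The \emph{critical bias} is $p_c=\inf\{p\in(0,1):\mu_p\ge1/2\}$, with $p_c=1$ if that set is empty. The \emph{critical odds} are $r_c=p_c/(1-p_c)\in[0,\infty]$.
\end{definition}

\subsection{Main theorem}

\begin{theorem}[Main random-turn bound]\label{thm:main}
Fix $p\in(0,1)$ and put $r=p/(1-p)$. Let \Bidder{} and \Adversary{} start with budgets $B,A>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Let $L$ be a monotone loss in any arena. If $rA<B$, then \Bidder{} has a pure strategy that guarantees
\[
\E[L]\le\frac{f_p(h_0)}{1-rA/B}.
\]
\item Let $W$ be a Borel set of plays in an arena without chance nodes. If $rA<\mu_pB$, then \Bidder{} can force $W$. If $B<r(1-\mu_p)A$, then \Adversary{} can force its complement. Consequently, with $r/0=\infty$,
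\begin{equation}\label{eq:main}
r(1-\mu_p)\le\theta\le\frac r{\mu_p}.
\end{equation}
\item For every integer $k\ge1$ there is a sequence of finite games along which $\mu_p\to1-(1-p)^k$ and $\theta\mu_p\to r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:loss}, part (ii) is Theorem~\ref{thm:borel}, and part (iii) is contained in Proposition~\ref{prop:sharpness}. The first two rest on the comparison in Lemma~\ref{lem:comparison}.
\end{proof}

For $\alpha=B/(A+B)$ we have
\begin{equation}\label{eq:share-form}
1-\frac{rA}{B}=\frac{\alpha-p}{\alpha(1-p)},
\end{equation}
so part (i) is the bound \eqref{eq:intro-loss}.

\begin{corollary}[The factor $2$]\label{cor:factor-two}
In the setting of Definition~\ref{def:threshold},
\[
\tfrac12\,r_c\le\theta\le2\,r_c.
\]
Both constants are optimal for finite games. If $\mu_p\in\{0,1\}$ for every $p$, then $\theta=r_c$.
\end{corollary}

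\begin{proof}
For $p<p_c$ we have $\mu_p<1/2$, so \eqref{eq:main} gives $\theta\ge r(p)/2$. Letting $p\uparrow p_c$ proves the lower bound, which is trivial if $p_c=0$. If $p_c<1$, there are biases $p$ tending to $p_c$ with $\mu_p\ge1/2$, and for these $\theta\le2r(p)$. If $p_c=1$, the upper bound is trivial. In the zero--one case the same two arguments apply with $\mu_p=0$ and $\mu_p=1$. Optimality is proved in Proposition~\ref{prop:sharpness}.
\end{proof}

\begin{corollary}[Sharp thresholds]\label{cor:sharp}
Consider a sequence of games with threshold ratios $\theta_n$. Suppose that the winning probability in the $n$th random-turn game tends to $0$ at bias $p_n^-$ and to $1$ at bias $p_n^+$. Then
\[
(1-o(1))\,r(p_n^-)\le\theta_n\le(1+o(1))\,r(p_n^+).
\]
\end{corollary}

\begin{proof}
Apply the left side of \eqref{eq:main} at $p_n^-$ and the right side at $p_n^+$.
\end{proof}

\section{Reduction from many players to two}\label{sec:reduction}

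The bidding rule also makes sense for $n\ge2$ players: at each auction node a highest bidder pays her bid and moves the token. Let the initial budgets be $\alpha_1,\ldots,\alpha_n>0$, with sum $1$. The following is the aggregation lemma of \citet{Csoka2026}, stated for arenas.

\begin{lemma}[Aggregation]\label{lem:aggregation}
Suppose that all nodes are auction or chance nodes. Whatever \Bidder{} can guarantee with $B=\alpha_i$ and $A=1-\alpha_i$, player $i$ can guarantee against every joint strategy of the other players.
\end{lemma}

\begin{proof}
Player $i$ follows the two-player strategy. She treats the sum of the other budgets as $A$ and the highest other bid as \Adversary{}'s bid. That bid is at most $A$. If she wins an auction, the sum is unchanged. If she loses, it decreases by exactly that bid, and she records the resulting move as \Adversary{}'s. Thus every joint strategy of the others induces a legal \Adversary{} strategy and tie-breaking rule with the same distribution of plays.
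\end{proof}

\begin{corollary}[Simultaneous objectives]\label{cor:simultaneous}
Let $W_1,\ldots,W_n$ be Borel sets of plays in an arena with auction nodes only. If there are biases $p_i\in(0,1)$ with
\[
\sum_{i=1}^n\frac{p_i}{\mu_{p_i}(W_i)}<1,
\]
then some play belongs to every $W_i$.
\end{corollary}

\begin{proof}
Choose budgets $\alpha_i>p_i/\mu_{p_i}(W_i)$ with sum $1$. Then $\alpha_i>p_i$, so
\[
r(p_i)\frac{1-\alpha_i}{\alpha_i}\le\frac{p_i}{\alpha_i}<\mu_{p_i}(W_i).
\]
By Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:aggregation}, each player $i$ can force $W_i$. Let all of them do so.
\end{proof}

\section{Proof ingredients}\label{sec:ingredients}

Throughout this section, $p$ and $r=p/(1-p)$ are fixed.

\subsection{One-step dynamics and the tangent comparison}

If \Bidder{} bids $bB$, the budgets after the auction satisfy
\begin{equation}\label{eq:dynamics}
\begin{aligned}
B'&=(1-b)B,&\quad A'&=A&\quad&\text{if she wins},\\
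B'&=B,& A'&\le A-bB&&\text{if she loses}.
\end{aligned}
\end{equation}
The \emph{tangent dynamics} replaces a number $z$ by $z+b$ in the first case and by $z-rb$ in the second.

\begin{lemma}[Exact--tangent comparison]\label{lem:comparison}
Let $z,b\ge0$. If $z+b\le1$, then $(z+b)(1-b)\ge z$. Consequently, whenever $b<1$,
\begin{equation}\label{eq:comparison}
\min\Bigl\{1,\frac z{1-b}\Bigr\}\le z+b.
\end{equation}
\end{lemma}

\begin{proof}
We have $(z+b)(1-b)-z=b(1-z-b)$. This proves the first claim, and hence \eqref{eq:comparison} when $z+b\le1$. Otherwise the right side of \eqref{eq:comparison} exceeds $1$.
\end{proof}

\subsection{The tangent bid}

\Bidder{} keeps a number $z$ as an upper estimate of $rA/B$. Call it \emph{admissible} for the current budgets if
\[
B>0,\qquad 0\le z<1,\qquad rA\le zB.
\]

\begin{lemma}[One auction]\label{lem:one-auction}
Let $f\ge0$ satisfy \eqref{eq:recursion}, let $h$ be an auction node with $f(h)>0$, and let $z$ be admissible. Let $h^+$ be a child minimizing $f$. Suppose that \Bidder{} bids $bB$, where
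\begin{equation}\label{eq:bid}
b=(1-z)\Bigl(1-\frac{f(h^+)}{f(h)}\Bigr),
\end{equation}
moves to $h^+$ if she wins, and updates $z$ to $z'$ by the tangent dynamics. Then the next node $h'$ either has $f(h')=0$, or $z'$ is admissible for the new budgets and
\[
\frac{f(h')}{1-z'}\le\frac{f(h)}{1-z}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:recursion}, $0\le f(h^+)\le f(h)$. Hence $0\le b\le1-z$, and the bid is feasible.

Suppose that she wins. Then $h'=h^+$ and
\[
1-z'=1-z-b=(1-z)\frac{f(h^+)}{f(h)}.
\]
If $f(h^+)=0$, there is nothing more to prove. Otherwise $z'<1$, the required inequality is an equality, and $B'>0$ because $b<1$. Lemma~\ref{lem:comparison} gives
\[
z'B'=(z+b)(1-b)B\ge zB\ge rA'.
\]

Suppose that she loses. By \eqref{eq:dynamics},
\[
0\le rA'\le rA-rbB\le(z-rb)B=z'B'.
\]
Since $B'=B>0$ and $z'\le z$, the number $z'$ is admissible. The recursion gives $pf(h^+)+(1-p)f(h')\le f(h)$, and therefore
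\[
f(h')\le f(h)+r\bigl(f(h)-f(h^+)\bigr)
=f(h)\Bigl(1+\frac{rb}{1-z}\Bigr)
=f(h)\,\frac{1-z'}{1-z}.\qedhere
\]
\end{proof}

\subsection{Barrier propagation}

\begin{lemma}[Barrier propagation]\label{lem:propagation}
Let $f\ge0$ satisfy \eqref{eq:recursion}, and suppose that $z_0=rA/B<1$. Then \Bidder{} has a pure strategy that guarantees
\[
\E[f(h_t)]\le\frac{f(h_0)}{1-z_0}\qquad\text{for every }t.
\]
Whenever she moves, she may choose any child minimizing $f$.
\end{lemma}

\begin{proof}
She starts with the admissible number $z_0$. While $f(h_t)>0$, she follows Lemma~\ref{lem:one-auction} at auction nodes and leaves $z$ unchanged at the other nodes. Once $f(h_t)=0$, she bids zero. She always moves to a minimizing child.

By \eqref{eq:recursion} and nonnegativity, if $f$ vanishes at an auction, \Adversary{}, or chance node, it vanishes at all children. At a \Bidder{} node it vanishes at the child she chooses. Thus $f(h_t)$ stays at zero once it gets there.

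Put $\Lambda_t=f(h_t)/(1-z_t)$ while $f(h_t)>0$, and $\Lambda_t=0$ afterwards. At auction nodes $\Lambda_{t+1}\le\Lambda_t$ by Lemma~\ref{lem:one-auction}. The same holds at \Bidder{} and \Adversary{} nodes by \eqref{eq:recursion}. At chance nodes the conditional expectation of $\Lambda_{t+1}$ is $\Lambda_t$. Hence $\E[\Lambda_t]\le\Lambda_0$. Finally, $f(h_t)\le\Lambda_t$ because admissible numbers are nonnegative.
\end{proof}

\section{Explicit bounds for finite games and monotone losses}\label{sec:explicit}

\subsection{The loss bound}

\begin{theorem}[Loss bound]\label{thm:loss}
Let $L$ be a monotone loss, and suppose that $rA<B$. The strategy of Lemma~\ref{lem:propagation}, applied to $f_p$, guarantees $\E[L]\le f_p(h_0)/(1-rA/B)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:recursion}, $\ell(h_t)\le f_p(h_t)$. Apply Lemma~\ref{lem:propagation} and monotone convergence.
\end{proof}

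\begin{remark}[Finite win--lose games]\label{rem:finite}
In a finite game without chance nodes, let $L$ indicate \Bidder{}'s defeat, so that $f_p(h_0)=1-\mu_p$. If $rA<\mu_pB$, the bound of Theorem~\ref{thm:loss} is less than $1$. Against a pure opposing strategy and deterministic tie-breaking the play is deterministic, so $L=0$. Every play consistent with her strategy arises in this way. Exchanging the players replaces $p,r,\mu_p$ by $1-p,1/r,1-\mu_p$. This proves Theorem~\ref{thm:main}(ii) for finite games, with explicit strategies for both players.
\end{remark}

\subsection{Matching examples}

For integers $k\ge1$ and $1\le j\le N$, define a finite game $G(k,j,N)$ with two stages. The first stage has at most $k$ auctions. The winner of each decides whether to enter the second stage, and \Bidder{} loses if it is never entered. The second stage has $N$ auctions. The winner of each decides whether \Bidder{} receives a point, and she wins the game if she collects at least $j$ points. With random turns, \Bidder{} should always enter and take the point, and \Adversary{} should always refuse. Hence
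\begin{equation}\label{eq:example-value}
\mu_p=\bigl(1-(1-p)^k\bigr)\Pr\bigl(\operatorname{Bin}(N,p)\ge j\bigr).
\end{equation}

\begin{proposition}[Sharpness]\label{prop:sharpness}
Put $V=(N-j+1)/j$ and $\kappa=V/(1+V)$. In $G(k,j,N)$, \Adversary{} can force a win whenever $A>V(1-\kappa^k)B$. Consequently, Theorem~\ref{thm:main}\textup{(iii)} holds, and neither constant in Corollary~\ref{cor:factor-two} can be improved.
\end{proposition}

\begin{proof}
Suppose first that the second stage begins with budgets satisfying $A>VB$. \Adversary{} bids the fixed amount $A/(N-j+1)$ until he has won $N-j+1$ auctions, and he always refuses the point. To collect $j$ points, \Bidder{} must win $j$ auctions before this happens. That costs at least $A/V>B$, which she cannot afford.

For the first stage, put $V_i=V(1-\kappa^i)$. Since $V(1-\kappa)=\kappa$, we have $V_i-V_{i-1}=\kappa^i$. When $i$ first-stage auctions remain and $A>V_iB$, \Adversary{} bids $\kappa^iB$, which is feasible. If he wins, he refuses to enter, and $A'>V_{i-1}B'$. If \Bidder{} wins, then $B'\le(1-\kappa^i)B$, so $A'>VB'\ge V_{i-1}B'$. This is sufficient for him whether or not she enters. The first claim follows by induction, and it gives
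\begin{equation}\label{eq:example-threshold}
\theta\ge\frac1{V(1-\kappa^k)}.
\end{equation}

Now fix $p$ and $k$, let $N\to\infty$, and take $j=\lceil pN-N^{2/3}\rceil$. By \eqref{eq:example-value} and Chebyshev's inequality, $\mu_p\to1-(1-p)^k$. Also $V\to1/r$ and $\kappa\to1-p$. Thus \eqref{eq:example-threshold} gives $\liminf\theta\mu_p\ge r$, while Remark~\ref{rem:finite} gives $\theta\mu_p\le r$.

Finally, take $k=1$ and $N=2j-1$. Then $V=1$, so $\theta\ge2$. The function $\mu_p$ is continuous, strictly increasing, and at most $p$. As $j\to\infty$, it tends to $p$ for every $p>1/2$. Hence $p_c\to1/2$ and $r_c\to1$, so the constant $2$ is optimal. Exchanging the players gives games with threshold ratio at most $1/2$ and critical odds tending to $1$.
\end{proof}

\subsection{Selection games}

Let $M$ be a finite set and let $\F$ be an increasing family of subsets of $M$, with $M\in\F$ and $\emptyset\notin\F$. In the \emph{selection game}, the winner of each auction claims one free element. \Bidder{} wins if her final set belongs to $\F$. Let $R_p$ be a random subset of $M$ that contains each element independently with probability $p$.

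\begin{lemma}[Selection games]\label{lem:selection}
The conclusions of Theorem~\ref{thm:main}\textup{(ii)}, and the bounds of Corollaries~\ref{cor:factor-two} and~\ref{cor:sharp}, hold for the selection game with $\mu_p=\Pr(R_p\in\F)$.
\end{lemma}

\begin{proof}
To obtain an arena, allow the winner of an auction to assign a free element to either player. Suppose that \Bidder{} holds $S$ and that $U$ is the set of free elements. Put
\[
f(S,U)=\Pr\bigl(S\cup(R_p\cap U)\notin\F\bigr).
\]
For $x\in U$, define its influence by
\[
I_x=f(S,U\setminus\{x\})-f(S\cup\{x\},U\setminus\{x\})\ge0.
\]
Conditioning on whether $x\in R_p$ shows that assigning $x$ to \Bidder{} changes $f$ by $-(1-p)I_x$, and assigning it to \Adversary{} changes $f$ by $pI_x$. The minimum and maximum over children are therefore attained by the two assignments of one most influential element. It follows that $f$ satisfies \eqref{eq:recursion}, and so $\mu_p=\Pr(R_p\in\F)$.

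In the strategies of Remark~\ref{rem:finite}, each player may thus always claim a most influential element. These strategies are legal in the original selection game, and their guarantees survive when the opponent has fewer moves.
\end{proof}

\begin{remark}[Two graph games]\label{rem:graphs}
Let $M$ be the edge set of $K_n$. Connectivity and Hamiltonicity have sharp thresholds at $p=\ln n/n$ \citep{Bollobas2001}, so in both games $\theta=(1+o(1))\ln n/n$. For a fixed graph $H$ with at least one edge, let $m(H)$ be the largest ratio of edges to vertices among its nonempty subgraphs. Containing $H$ has threshold $n^{-1/m(H)}$ \citep{Bollobas2001}, so $\theta=\Theta(n^{-1/m(H)})$.
\end{remark}

\subsection{The allocation game}

In the allocation game, $n$ agents bid for the items of a finite set $M$. Their budgets are their entitlements, which sum to $1$. In each round a highest bidder pays her bid and takes one item of her choice. Fix an agent with entitlement $\alpha\in(0,1)$ and a monotone valuation $v$ with $v(\emptyset)=0$.

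\begin{corollary}[Security levels for monotone valuations]\label{cor:allocation}
Let $t$ be a real number.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $0<p<\alpha$ and $\Pr(v(R_p)<t)<\frac{\alpha-p}{\alpha(1-p)}$, then the agent can guarantee value at least $t$ against any coalition of the others.
\item If $\alpha<p<1$ and $\Pr(v(R_p)\ge t)<\frac{p-\alpha}{p(1-\alpha)}$, then a single opponent with entitlement $1-\alpha$ can keep her value below $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both statements are trivial unless $0<t\le v(M)$. In that case apply Lemma~\ref{lem:selection} to $\F=\{S:v(S)\ge t\}$, with $B=\alpha$ and $A=1-\alpha$. By \eqref{eq:share-form}, the hypothesis of (i) is $rA<\mu_pB$, and Lemma~\ref{lem:aggregation} transfers the guarantee. The hypothesis of (ii) rearranges to $B<r(1-\mu_p)A$.
\end{proof}

The \emph{anyprice share} is the largest $a$ for which there is a random bundle $D$ that always has $v(D)\ge a$ and contains each item with probability at most $\alpha$ \citep{BabaioffEzraFeige2021}.

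\begin{corollary}[Submodular valuations with small items]\label{cor:submodular}
Let $v$ be submodular with anyprice share $a>0$. Suppose that $v(\{x\})\le\delta a$ for every item $x$, where $0<\delta<1$. Then the agent can guarantee
\[
\bigl(1-1/e-2\delta^{1/3}\bigr)a.
\]
For no $\delta>0$ can a fraction larger than $1-1/e$ be guaranteed in all such instances.
\end{corollary}

\begin{proof}
Scale so that $a=1$, and replace $v$ by the submodular function $\min\{v,1\}$. We use two standard estimates for the mean and variance of $v(R_p)$; for the first, compare \citet{CalinescuEtAl2011}.

Put $F(s)=\E[v(R_s)]$ and $\Delta_x(S)=v(S\cup\{x\})-v(S\setminus\{x\})$. Let $D$ be the random bundle above, independent of $R_s$. Monotonicity and submodularity give
\[
F'(s)=\sum_x\E[\Delta_x(R_s)]
\ge\frac1\alpha\,\E\sum_{x\in D}\bigl(v(R_s\cup\{x\})-v(R_s)\bigr)
\ge\frac{1-F(s)}\alpha.
\]
Hence $F(p)\ge1-e^{-p/\alpha}$. Since $0\le\Delta_x\le\delta$, the Efron--Stein inequality gives
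\[
\operatorname{Var}v(R_p)\le p(1-p)\sum_x\E\bigl[\Delta_x(R_p)^2\bigr]
\le\delta\,\E\sum_{x\in R_p}\Delta_x(R_p)
\le\delta F(p)\le\delta,
\]
where the third inequality uses submodularity.

Take $\varepsilon=\delta^{1/3}$, $p=(1-\varepsilon)\alpha$, and $t=F(p)-\varepsilon$. Chebyshev's inequality gives
\[
\Pr(v(R_p)<t)\le\varepsilon<\frac{\alpha-p}{\alpha(1-p)}.
\]
By Corollary~\ref{cor:allocation}(i), the agent guarantees $t\ge1-e^{-(1-\varepsilon)}-\varepsilon\ge1-1/e-2\varepsilon$.

For the upper bound, let $\alpha=1/m$ with $m\ge2$, and divide $Nm$ items into $N$ classes of size $m$. Let $v(S)$ be the fraction of classes that $S$ meets. This valuation is submodular, its anyprice share is $1$, and each item has value $1/N$. For fixed $p\in(1/m,1)$, the variable $v(R_p)$ converges in probability to $1-(1-p)^m$ as $N\to\infty$. By Corollary~\ref{cor:allocation}(ii), any larger target can be denied when $N$ is large. Let $p\downarrow1/m$ and then $m\to\infty$.
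\end{proof}

\section{Infinite plays: Borel objectives and exact equivalence}\label{sec:borel}

For a general Borel objective, the random-turn values along a play do not determine who wins it. We therefore run the comparison in the opposite direction and convert a bidding strategy of \Adversary{} into a random-turn strategy. We use Borel determinacy in the following form \citep{Martin1975,Kechris1995}: in an infinite two-player game of perfect information with arbitrary nonempty sets of moves, one player has a winning strategy whenever the winning set is Borel in the product of the discrete topologies.

\begin{theorem}[Borel objectives]\label{thm:borel}
Let $W$ be a Borel set of plays in an arena without chance nodes. If $rA<\mu_pB$, then \Bidder{} can force $W$. If $B<r(1-\mu_p)A$, then \Adversary{} can force its complement.
\end{theorem}

\begin{proof}
The second statement is the first with the players exchanged. Assume $rA<\mu_pB$, and put $z_0=rA/B<\mu_p\le1$.

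\smallskip
\noindent\emph{An open-bid game.}
Modify each auction as follows. \Bidder{} announces a fraction $b\in[0,1)$ of her current budget $B$. \Adversary{} then either \emph{concedes}, in which case she pays $bB$ and moves, or \emph{matches}, in which case he pays $bB$ and moves. He may match only if he can afford to. Her budget stays positive, and the path of the token depends continuously on the sequence of actions. By Borel determinacy, one player has a winning strategy in this game.

If \Bidder{} has one, she can use it in the real game. She records each auction that she wins as a concession and each auction that she loses as a match. In the second case \Adversary{} really pays at least $bB$. Thus his recorded budget is always at least his real budget, and each recorded match is legal. The play therefore belongs to $W$.

It remains to exclude a winning strategy $\tau$ for \Adversary{} in the open-bid game. Given such a strategy and $\varepsilon\in(0,1)$, we construct a strategy in $\RT(p)$ that holds the probability of $W$ to at most $z_0+\varepsilon$. For small $\varepsilon$ this contradicts $z_0<\mu_p$.

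\smallskip
\noindent\emph{The simulation.}
While playing $\RT(p)$, \Adversary{} maintains a fictitious open-bid history that is consistent with $\tau$ and has the same token path. Let $z$ be the ratio $rA/B$ of its current budgets. He abandons the simulation as soon as $z\ge1$, or when case (c) below requires it, and then plays arbitrarily. Let $Z_t$ equal $z$ after $t$ steps if the simulation is still running, and let $Z_t=1$ otherwise.

At \Bidder{} nodes he records her move, and at his own nodes he follows $\tau$. These steps do not change $Z_t$. Suppose that step $t\ge1$ is an auction and that the simulation is running. Put $\varepsilon_t=\varepsilon2^{-t}$, and let $K\subseteq[0,1)$ be the set of announcements that $\tau$ would concede.

\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item Suppose that $K\ne\emptyset$ and $\inf K>0$. Choose $b_1\in K$ and $0\le b_0<\inf K$ with $b_1-b_0\le\varepsilon_t$. If the coin selects \Bidder{}, he records the announcement $b_1$,a concession, and her move. Otherwise he records $b_0$ and a match, and moves as $\tau$ prescribes. By Lemma~\ref{lem:comparison}, the expected change of $Z$ is at most
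\[
pb_1-(1-p)rb_0=p(b_1-b_0)\le\varepsilon_t.
\]

\item Suppose that $K\ne\emptyset$ and $\inf K=0$. Choose $b_1\in K$ with $b_1\le\varepsilon_t$, and record this announcement and a concession. If the coin selects \Bidder{}, he records her move. Otherwise he chooses any child and records it as her move. By Lemma~\ref{lem:comparison}, $Z$ increases by at most $\varepsilon_t$.

\item Suppose that $K=\emptyset$, and put $b_0=1-\varepsilon_t$. If the coin selects \Bidder{}, he abandons the simulation. Otherwise he records $b_0$ and a match, and moves as $\tau$ prescribes. The expected change of $Z$ is
\[
p(1-z)-(1-p)rb_0=p(\varepsilon_t-z)\le\varepsilon_t.
\]
\end{enumerate}

Every recorded match is one that $\tau$ chooses, so it is affordable and $Z_t\ge0$. There are only countably many finite histories of $\RT(p)$, so these choices define a measurable strategy. Against every \Bidder{} strategy,
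\[
\E[Z_t]\le z_0+\sum_{s\ge1}\varepsilon_s=z_0+\varepsilon
\qquad\text{for all }t.
\]
Abandonment is permanent and sets $Z$ equal to $1$. Its probability is therefore at most $z_0+\varepsilon$. If the simulation is never abandoned, the token follows the path of an open-bid play consistent with $\tau$, and this path lies outside $W$. Hence $\mu_p\le z_0+\varepsilon$, as claimed.
\end{proof}

An objective on a directed graph is \emph{prefix-independent} if adding or deleting a finite initial segment of a path never changes whether it wins. Parity conditions and bounds on long-run average payoffs are examples, and so are their Boolean combinations.

\begin{corollary}[Exact equivalence for prefix-independent objectives]\label{cor:tail}
Consider a finite strongly connected directed graph in which every move is auctioned. For every prefix-independent Borel objective and every initial vertex, $\theta=r_c$.
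\end{corollary}

\begin{proof}
Fix $p$, and let $u(w)$ be the value of $\RT(p)$ started at the vertex $w$. By prefix-independence,
\[
u(w)=p\max_{w\to w'}u(w')+(1-p)\min_{w\to w'}u(w').
\]
If $u$ attains its maximum at $w$, it therefore attains it at every successor of $w$. Strong connectivity implies that $u$ is constant.

\citet{Chatterjee2007} proved that in a finite-state stochastic game with a prefix-independent Borel objective, if some state has positive value, then some state has value $1$. The game $\RT(p)$ has finitely many states, namely the vertices before and after each coin toss. The value after a toss is the value of some successor vertex, so all states have the same value. This value is consequently $0$ or $1$. Apply Corollary~\ref{cor:factor-two}.
\end{proof}

\section{Further questions and extensions}\label{sec:questions}

The constant $2$ is final, but several finer problems remain.

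\begin{enumerate}[label=\textbf{Q\arabic*.},leftmargin=2.5em]
\item \textbf{The full extremal curve.} The upper bound in \eqref{eq:main} is attained in the limit at $\mu_p=1-(1-p)^k$. These values become dense in $[0,1]$ as $p\to0$. For fixed $p$, we have not determined the largest possible threshold at the other values of $\mu_p$.

\item \textbf{Better approximation of thresholds.} A single random-turn test gives a constant-factor estimate of $\theta$. Can a polynomial number of simple stochastic games give a $(1+\varepsilon)$-approximation in every finite reachability game?

\item \textbf{Large items.} Corollary~\ref{cor:submodular} determines the submodular guarantee only in the small-item limit. The best fraction of the anyprice share that the allocation game guarantees for all submodular valuations is not determined here.

\item \textbf{Private information.} In the repeated auction, private values allow a player to secure more than a value-blind lottery would give her. A general theorem containing both that result and Theorem~\ref{thm:main} would need a benchmark in which the coin may depend on her private signal.
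\end{enumerate}

\section{Conclusion}

A poorman bidding game is governed by the same game played with a biased coin. For every Borel objective, the threshold budget ratio is within a factor $2$ of the critical odds, and this factor is optimal. The two quantities agree asymptotically under a sharp threshold and exactly under a zero--one law.

The reason is a one-step inequality. In the tangent dynamics, the budget ratio and the random-turn value can be made to move in proportion. Once the bias is frozen below the player's share, the exact dynamics is at least as favorable to her as the tangent dynamics. This gives explicit bids in finite games and a simulation argument in infinite ones.

\end{document}
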